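# Extinction of Brownian Fleming–Viot systems: Lipschitz domains and arbitrary sets of population sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Brownian Fleming–Viot system can become extinct almost surely in a bounded Lipschitz domain. Conversely, in every bounded Lipschitz or John domain, all sufficiently large populations survive. Without boundary regularity, every subset of $\{3,4,\dots\}$ is the exact set of population sizes that become extinct in some bounded domain. This holds in every dimension $d\ge2$.

## 1. Introduction

Let $D\subset\mathbb R^d$ be open. In the Fleming–Viot system $X_t=(X^1_t,\dots,X^N_t)$, the particles move as independent Brownian motions. A particle that hits $\partial D$ jumps onto one of the others, chosen uniformly. Let $\tau_k$ be the time of the $k$th jump, and let $\tau_\infty=\lim\tau_k$. *Extinction* is the event $\{\tau_\infty<\infty\}$.

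We say that $N$ particles **survive** in $D$ if $\tau_\infty=\infty$ a.s. from every initial configuration. We say that they **die out** if there are $c,C>0$ with
$$\mathbb P_{\mathbf p}(\tau_\infty>t)\le Ce^{-ct}\qquad(\mathbf p\in D^N,\ t\ge0).$$

### Known results

Burdzy, Hołyst and March [3] stated that survival holds in every bounded domain, but their proof contains an error. The following results were proved later.

- Bieniek, Burdzy and Finch [1] proved survival in Lipschitz domains with sufficiently small Lipschitz constant. Grigorescu and Kang [5] proved it under cone conditions with a sufficiently wide interior cone. Neither result covers all Lipschitz domains, even for large $N$.
- Bieniek, Burdzy and Pal [2] observed that the limit theorems of [3] need survival only for large $N$. They showed that this can fail for diffusions with a singular drift. They also asked whether $N$ particles can survive while $N+1$ do not.
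- Kwaśnicki [6] proved that two Brownian particles survive in every bounded domain.
- Lin and Lu [7] recently disproved the statement in [3]. For each fixed $N\ge3$ they constructed a bounded domain $\Omega_N\subset\mathbb R^3$ in which extinction has positive probability. It is a ball with infinitely many balls removed.

These results leave open the Lipschitz case, the planar case, and whether large Brownian populations always survive.

### New results

A Lipschitz domain is one that is locally the region above the graph of a Lipschitz function.

**Theorem A.** *Let $d\ge3$ and $M\ge3$. There is a bounded Lipschitz domain in $\mathbb R^d$ in which $N$ particles die out for every $3\le N\le M$. It is homeomorphic to a ball. Its boundary is $C^\infty$ outside a compact convex set of dimension $d-2$, which is a segment when $d=3$.*

The restriction to finitely many $N$ is necessary. A bounded domain is *$J$-John* if it has a point $p_0$ such that every point $p$ is joined to $p_0$ by a unit-speed curve $\psi$ with $\psi(0)=p$ and $\operatorname{dist}(\psi(t),D^c)\ge t/J$. Every bounded Lipschitz domain is a John domain.

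**Theorem B.** *There is $N_0=N_0(J,d)$ such that $N$ particles survive in every $J$-John domain in $\mathbb R^d$ whenever $N\ge N_0$.*

For general bounded domains, Kwaśnicki's theorem is the only constraint.

**Theorem C.** *Let $d\ge2$, and let $\mathcal S$ be any subset of $\{3,4,\dots\}$. There is a bounded domain in $\mathbb R^d$, with $C^\infty$ boundary except at one point, in which $N$ particles die out if $N\in\mathcal S$ and survive if $N\notin\mathcal S$.*

In particular, a single planar domain kills every population of size at least three. Also, survival can depend on the parity of $N$. Whether extinction can occur in a planar Lipschitz domain remains open.

### Method

Lin and Lu [7] found that a periodic killing rate can give the population a nonzero velocity, at third order in the amplitude, and that small holes can imitate this rate. We use this mechanism and the Fourier recursion (4.1)–(4.2), which also appears there. No theorem of [7] is used.

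We show that the velocities for different $N$ are linearly independent, so their signs can be prescribed (§4). We transfer the drift to channels with absorbing walls (§5). We then stack channels into a terraced canyon (§6). The canyon widens upwards, which makes it a Lipschitz epigraph. The drift is horizontal and carries the population into the sloping bottom of the canyon.

## 2. General tools

Upper indices label particles, and lower indices label coordinates. Put
$$\delta(p)=\operatorname{dist}(p,D^c),\qquad \delta^*(\mathbf p)=\max_i\delta(p^i).$$
Let $K_t$ be the number of jumps up to time $t$. Constants may depend on $d$ and, except in §3, on $N$.

When we say that the system *reaches* a set, we mean that it does so before $\tau_\infty$. Such statements are chained by the strong Markov property.

Suppose each particle starts a curve of length at most $Cs$ on which $\delta\ge s/C$. With probability bounded below in terms of $C$, all particles follow their curves to within $s/(2C)$, in time $s^2$ and without jumps. We call this **steering**.

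The growth of the bounding box of the system is
$$\Gamma_t=\sup_{s\le t}\ \max_{e\in\{\pm e_1,\dots,\pm e_d\}}\Big(\max_i e\cdot X^i_s-\max_i e\cdot X^i_0\Big).$$
It is continuous in $t$ and subadditive over consecutive time intervals. We call $T+\Gamma_T$ the *cost* of $[0,T]$. We use the norm $\|Y\|=\inf\{c>0:\mathbb Ee^{|Y|/c}\le2\}$.

**Lemma 1.** *For $\theta>0$ and any random time $T<\tau_\infty$,*
$$\theta\|\Gamma_T\|\le C+\|K_T\|+\theta^2\|T\|.$$

*Proof.* A jump at most doubles $\sum_i\exp(\theta e\cdot X^i_t)$. So this sum times $2^{-K_t}e^{-\theta^2t/2}$, stopped at any $\tau_k$, is a supermartingale. By the maximal inequality, $\sup_{t<\tau_\infty}(\theta\Gamma_t-K_t-\theta^2t)$ exceeds $y$ with probability at most $2dNe^{-y}$. ∎

**Lemma 2 (gathering).** *Fix $\mathbf p$, a label $i$ and $t>0$. Let $A$ be a set of paths $[0,t]\to D$ of probability at least $\kappa$ for Brownian motion from $p^i$. For $j\ne i$, let $A_j$ be an event of probability at least $\kappa$ for Brownian motion from $p^j$ stopped on leaving $D$, on which it leaves before time $t$.*

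*Then the following event has probability at least $\kappa^{2N}N^{-N}$. Each particle $j\ne i$ realizes $A_j$ and jumps onto $i$, no other jump occurs by time $t$, and all $N$ ancestral paths on $[0,t]$ belong to $A$.*

*Proof.* Condition on the stopped motions $j\ne i$, with exit times $s_j<t$, and on their first choices being $i$. Let the $j$th path follow that of $i$ until $s_j$ and then continue independently. Let $M_s$ be the conditional probability of $A$ given the path of $i$ up to time $s$.

All $N$ paths lie in $A$ with probability $\mathbb E[\mathbf 1_A\prod_{j\neq i}M_{s_j}]$. Since $\mathbb E[M_s^{-1}\mid A]\le1/\kappa$, Jensen's inequality gives $\mathbb E[\log M_s\mid A]\ge\log\kappa$. A second application gives $\mathbb E[\mathbf 1_A\prod M_{s_j}]\ge\kappa^N$. The events $A_j$ and the choices of $i$ together have probability at least $(\kappa/N)^{N-1}$. ∎

**Lemma 3.** *Let $D$ be bounded, and put $f(\mathbf p)=\mathbb P_{\mathbf p}(\tau_\infty>1)$. Then $f(X_{\tau_k})\to0$ a.s. on $\{\tau_\infty<\infty\}$. In particular, $\inf f>0$ implies survival. Moreover, $f$ is bounded away from zero on each set $\{\delta^*\ge\epsilon\}$.*

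*Proof.* We have $f(X_{\tau_k})=\mathbb P(\tau_\infty>\tau_k+1\mid\mathcal F_{\tau_k})$. By Lévy's theorem with dominated convergence, this tends to $\mathbf 1\{\tau_\infty=\infty\}$. For the last claim, apply Lemma 2 with $t=2$, taking for $A$ the paths that stay within $\epsilon/2$ of the particle farthest from $\partial D$. ∎

The next lemma is a quantitative form of the Bessel comparison in [1, 2].

**Lemma 4.** *Let $N\ge3$. Let $U\subset\{0<\delta<\rho\}$ be an open set on which $\delta$ is $C^2$ and $\delta\Delta\delta\ge-1/10$. Let $T$ be the first time a particle is in $D\setminus U$. Then $T<\tau_\infty$ a.s., $\|T\|\le C\rho^2$ and $\|\Gamma_T\|\le C\rho$, where $C=C(N,d)$.*

*Proof.* Let $Z=\sum_i\delta(X^i)^2$. Before $T$ and between jumps, $dZ=2\sqrt Z\,dB+b_t\,dt$ with $b_t\ge0.9N\ge2.7$. So the drift of $Z^{-1/4}$ is at most $-Z^{-5/4}/20$.

A jump multiplies $Z$ by a factor in $[1,2]$. With conditional probability at least $1/N$, that factor is at least $1+1/N$. Hence, for some $\alpha(N)>0$,
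$$Z_t^{-1/4}\exp\Big(\alpha K_t+\tfrac1{20}\int_0^tZ_s^{-1}ds\Big),$$
stopped at any $T\wedge\tau_k$, is a supermartingale.

Let $r_j=2^j\sqrt{Z_0}$ and $T_j=T\wedge\inf\{t:Z_t\ge r_j^2\}$. If $T_j<T$, then on $[T_j,T_{j+1}]$ the process $Z$ starts at or above $r_j^2$ and stays below $8r_j^2$. By optional stopping and Fatou's lemma, the number of jumps in this interval has norm at most $C$, and its length has norm at most $Cr_j^2$. By Lemma 1 with $\theta=1/r_j$, its box growth has norm at most $Cr_j$. Only indices with $r_j^2\le N\rho^2$ contribute, and we sum over them. ∎

For $\Lambda\ge1$, say that $D$ is **$\Lambda$-regular at $p$ on scale $s$** if:

- $\delta(p)\le\Lambda s$ and $|B(p,2\delta(p))\setminus D|\ge\delta(p)^d/\Lambda$;
- at every point of $\partial D\cap B(p,s/\Lambda)$, the boundary is smooth and has interior and exterior tangent balls of radius $s/\Lambda$.

**Lemma 5.** *Let $N\ge3$. Suppose $D$ is $\Lambda$-regular at each $p^j$ on scale $s_j$, and let $i$ maximize $\delta(p^i)$. With probability at least $c$, within time $Cs_i^2$, the system reaches a configuration in $B(p^i,4\Lambda s_i)\cap\{\delta\ge cs_i\}$, without leaving $\bigcup_jB(p^j,4\Lambda s_j)$. The constants depend only on $\Lambda,N,d$.*

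*Proof.* Apply Lemma 2 with $t=\delta(p^i)^2$. Let $A$ consist of the paths in $B(p^i,\delta(p^i)/2)$. Let $A_j$ be the event of exiting $D$ before time $\delta(p^j)^2$ and before leaving $B(p^j,3\delta(p^j))$. These events have probabilities bounded below. This finishes the proof if $\delta(p^i)\ge\rho s_i/2$, where $\rho$ is a small constant.

Otherwise apply Lemma 4 to $U=\{0<\delta<\rho s_i\}\cap B(p^i,s_i/(2\Lambda))$. Its hypothesis holds for small $\rho$, because $\Delta\delta\ge-2d\Lambda/s_i$ on $U$. For small $\rho$, with probability at least $1/2$, we have $T\le s_i^2$ and all particles stay in $B(p^i,s_i/(4\Lambda))$ until $T$. On this event $\delta^*(X_T)=\rho s_i$. Now repeat the first step. The exterior balls supply the volume condition. ∎

## 3. Proof of Theorem B

Let $r_0=\delta(p_0)/2$. There are $\kappa\in(0,1/3)$ and $\alpha\ge1$, depending only on $J$ and $d$, such that an unkilled Brownian motion $B$ from $p\in D$ has the following properties.

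**(a)** If $r\le r_0$, then $\mathbb P(\delta(B_{r^2})\ge\kappa r)\ge3\kappa$.

**(b)** If $\delta(p)\ge r$ and $r\le r'\le r_0$, then $B$ hits $\{\delta\ge r'\}$ before $\{\delta\le\kappa r\}$ with probability at least $\kappa(r/r')^\alpha$.

For (a), use a ball around the point $\psi(r)$ of the John curve, or around $p_0$ if the curve is shorter than $r$. For (b), note that
$$\delta(\psi(t))\ge\max(r-t,t/J)\ge\frac{r+t}{2J+1}.$$
So it suffices for $B$ to follow a chain of $O(1+\log(r'/r))$ balls along $\psi$.

Start with $\delta^*=h\le r_0/2$, attained by particle $i$. Put
$$r=hN^{-1/(2\alpha)},\qquad L=\lceil\log^3N\rceil .$$
We define a *step* with two phases.

**Phase 1.** Call particle $i$ and its descendants the *family*. Let $T$ be the first time a member leaves $B(p^i,h/2)$. No member dies before $T$. When the family has $k$ members, each jump adds a member with probability $k/(N-1)$. Once it has $N$ members, there are no more jumps before $T$. Therefore
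$$\mathbb EK_T\le N(1+\log N).\tag{3.1}$$

A new member copies a uniformly chosen member. So the average over the family of $\exp(\theta e\cdot(X^j_t-p^i)-\theta^2t/2)$ is a martingale up to $T$. The maximal inequality gives
$$\mathbb P(T\le Lr^2)\le2dN\exp\big(-N^{1/\alpha}/(8dL)\big).\tag{3.2}$$

Divide time into periods of length $r^2$. In each period, consider the $N$ independent unkilled Brownian motions that the particles follow until their next deaths. By (a), except with probability $e^{-cN}$, at least $2\kappa N$ of these motions end the period in $\{\delta\ge\kappa r\}$. In that case, either the period contains at least $\kappa N$ jumps, or at least $\kappa N$ particles have $\delta\ge\kappa r$ at its end.

By (3.1) and (3.2), with probability $1-O(\log^{-2}N)$, the second alternative occurs before $T$ in one of the first $L$ periods. When it first does, begin Phase 2. Otherwise end the step at $T\wedge Lr^2$, when $\delta^*\ge h/2$.

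**Phase 2.** Follow each of these particles until it hits $\{\delta\ge2h\}$, a success, or $\{\delta\le\kappa^2r\}$, a failure. End the step at the first success or, if there is none, at the last failure. Throughout this phase $\delta^*\ge\kappa^2r$, so it ends before $\tau_\infty$ by Lemma 3.

The trials are independent. By (b), each succeeds with probability at least $cN^{-1/2}$. So all fail with probability at most $e^{-c\sqrt N}$.

Thus a step increases $\log\delta^*$ by at least $\log2$ with probability $1-O(\log^{-2}N)$, and never decreases it by more than $C\log N$. For $N\ge N_0(J,d)$, the successive values of $\log\delta^*$ therefore dominate a random walk with positive drift until $\delta^*>r_0/2$. Hence the system a.s. reaches $\{\delta^*>r_0/2\}$ from every configuration. Lemma 3 gives $\inf f>0$, and survival follows. ∎

## 4. Prescribing the direction of drift

In the *soft system* with rate $V$, the particles move in $\mathbb R^d$. A particle at $p$ dies at rate $V(p_1)$ and jumps onto a uniformly chosen other particle.

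**Proposition 6.** *Let $\sigma_3,\dots,\sigma_M\in\{\pm1\}$. There are a smooth periodic $V:\mathbb R\to[1/4,1]$ and constants $v,C>0$ with the following property. For $3\le N\le M$, every initial configuration of diameter at most $1$, and every bounded stopping time $T$,*
$$\mathbb E\min_i\sigma_N\,e_1\cdot(X^i_T-X^1_0)\ge v\,\mathbb ET-C.$$

### 4.1 Setup

In this section $x\in\mathbb R^N$ is the vector of first coordinates, $n=N-1$ and $\gamma=1/n$. Let $x^{j\to l}$ be $x$ with $x_j$ replaced by $x_l$, and put
$$J^kf(x)=\sum_{j\ne l}e^{\mathrm ikx_j}\big(f(x^{j\to l})-f(x)\big).$$
Take $V=\frac12(1+\varepsilon W)$, where $W(s)=\sum_{k\ne0}w_ke^{\mathrm iks}$ is a real trigonometric polynomial. Twice the generator is $L_0+\varepsilon L_1$, where
$$L_0=\Delta+\gamma J^0,\qquad L_1=\gamma\sum_kw_kJ^k .$$

For $\xi\in\mathbb R^r$ with $r\le N$, let $E(\xi)$ be the average of $\exp(\mathrm i\sum_j\xi_jx_{k_j})$ over distinct labels $k_1,\dots,k_r$. Let $\xi^{jl}$ be the list in which $\xi_j$ and $\xi_l$ are replaced by their sum. Sorting jumps by whether the target label is among $k_1,\dots,k_r$ gives
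$$J^kE(\xi)=2\sum_{j<l}E(k,\xi^{jl})+r(N-r)E(k,\xi)-n\sum_jE(\xi+ke_j),\tag{4.1}$$
$$L_0E(\xi)=-\big(|\xi|^2+\gamma r(r-1)\big)E(\xi)+2\gamma\sum_{j<l}E(\xi^{jl}).\tag{4.2}$$
The middle term of (4.1) is absent when $r=N$.

Let $\mathcal E$ be the span of the functions $E(\xi)$ and their $\xi$-derivatives $\partial_yE(\xi)$ in directions $y$ with $\sum y_j=0$. It is invariant under $L_0$ and $J^k$. Every $f\in\mathcal E$ satisfies
$$|f|\le C(1+\sqrt Q),\qquad Q=\sum_{j<l}(x_j-x_l)^2.\tag{4.3}$$

By (4.2), the operator $(L_0+|\xi|^2+\gamma r(r-1))^2$ maps $E(\xi)$ and $\partial_yE(\xi)$ to terms with shorter lists. The scalar in it vanishes only for $E(0)=1$. So for each $f\in\mathcal E$ there is a polynomial $P$ with $P(0)=1$ such that $P(L_0)f$ is constant.

It follows that $\mathcal E=\mathbb C\oplus L_0\mathcal E$, and that $L_0$ is invertible on the second summand. Define a constant $\pi f$ and a function $Gf\in L_0\mathcal E$ by
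$$-L_0Gf=f-\pi f .$$
Both are computed recursively from (4.2), with real coefficients. The functional $\pi$ vanishes on terms with $\sum\xi_j\ne0$.

Let $F_0=N^{-1}\sum x_j$, so that $L_0F_0=0$. We have
$$J^aF_0=-\mathrm inP_a,\qquad P_a=\partial_{(-1,1)}E(a,0).$$
Put $F_j=GL_1F_{j-1}$ and $c_j=\pi L_1F_{j-1}$ for $j=1,2,3$. These are real, and
$$(L_0+\varepsilon L_1)\sum_{j=0}^3\varepsilon^jF_j=\varepsilon c_1+\varepsilon^2c_2+\varepsilon^3c_3+\varepsilon^4L_1F_3.\tag{4.4}$$
Since $W$ has no constant term, $c_1=0$. The number $c_2=-\mathrm in\gamma^2\sum_a|w_a|^2\pi J^{-a}GP_a$ is both real and purely imaginary, so $c_2=0$.

For nonzero $a,b,c$ with $a+b+c=0$, let $\Phi_N(a,b)$ be the sum of $\pi J^cGJ^bGP_a$ over the six orderings of $(a,b,c)$.

### 4.2 Linear independence

**Lemma 7.** *The functions $\Phi_3,\Phi_4,\dots$ are linearly independent real rational functions of $(a,b)$.*

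*Proof.* We show that each has a double pole that none of the others has. Put $z=a^2+b^2+2\gamma$ and
$$A=\partial_{(-1,1)}E(a,b),\qquad B=\partial_{(-1,-1,2)}E(a,b,0),\qquad Y=E(a,b)+\frac{2\gamma}{c^2}E(-c).$$
Equation (4.1) and its derivative give
$$J^bP_a=(n-1)B-A-nP_{-c},\qquad J^bE(a)=n\big(E(a,b)-E(-c)\big).$$
Equation (4.2) and its derivatives give
$$GE(a)=\frac{E(a)}{a^2},\qquad GP_a=\frac{P_a+\frac2aE(a)}{a^2+2\gamma},\qquad GE(a,b)=\frac Yz,$$
$$GA=\frac Az+\frac{2(a-b)Y}{z^2},\qquad GB=\frac{B-2cY/z+4\gamma GP_{-c}}{z+4\gamma}.$$
So the only term of $GJ^bGP_a$ containing $z^{-2}$ is
$$\frac{2(b-a)}{a^2+2\gamma}\,\frac Y{z^2},\tag{4.5}$$
and $z+4\gamma$ occurs in denominators only to the first power.

Applying $\pi J^c$ involves only the lists $(a,b,c,0)$, $(a,b,c)$, $(k,-k,0)$, $(k,-k)$, $(0,0)$ and $(0)$, with $k\in\{a,b,c\}$. The nonconstant denominators it introduces are therefore among
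$$a^2+b^2+c^2+12\gamma,\qquad a^2+b^2+c^2+6\gamma,\qquad k^2+3\gamma,\qquad k^2+\gamma .$$
Consequently, the only denominators in $\Phi_N$ of the form $a^2+b^2+\text{const}$ are $z$ and $z+4\gamma$. They come from the two orderings in which $c$ is last.

Let $g_k=\pi E(k,-k)=\gamma/(k^2+\gamma)$. By (4.1) and (4.2),
$$\pi J^cY=2(n-1)\Big(\frac{2\gamma(g_a+g_b+g_c)}{a^2+b^2+c^2+6\gamma}-g_c\Big)-n(g_a+g_b).$$
On the irreducible complex conic $\mathcal C_N=\{z=0\}$ we have $g_a+g_b=0$. Adding (4.5) to the same term with $a$ and $b$ exchanged, we obtain
$$z^2\Phi_N\big|_{\mathcal C_N}=4(N-2)\,\frac{(a-b)^2c}{a^2b^2}\cdot\frac{\gamma(c^2+2\gamma)}{(c^2+\gamma)(c^2+4\gamma)}\not\equiv0 .$$
So $\Phi_N$ has a double pole along $\mathcal C_N$. For $N'\ne N$ the value of $\gamma$ is different, so $\Phi_{N'}$ has at most a simple pole along $\mathcal C_N$. ∎

### 4.3 Proof of Proposition 6

Choose rational pairs $(a_l,b_l)$ for $3\le l\le M$, with $c_l=-a_l-b_l$, such that:

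- the matrix $(\Phi_N(a_l,b_l))_{3\le N,l\le M}$ is invertible;
- the frequencies $\pm a_l,\pm b_l,\pm c_l$ are distinct and nonzero;
- their only zero-sum triples, allowing repetitions, are $\pm\{a_l,b_l,c_l\}$.

This is possible because, by Lemma 7, the conditions fail only on a proper algebraic set. Put
$$W(s)=2\sum_lt_l(\sin a_ls+\sin b_ls+\sin c_ls).$$
The coefficient of $\varepsilon^3$ in (4.4) is then $2\gamma^2\sum_lt_l^3\Phi_N(a_l,b_l)$. Choose the real numbers $t_l$ so that it equals $\sigma_N$ for all $3\le N\le M$.

We have $L_0Q=2Nn-2\gamma Q$ and $|L_1Q|\le CQ$. Let
$$\Psi=\sigma_N\sum_{j=0}^3\varepsilon^jF_j-\varepsilon^4Q.$$
By (4.3) and (4.4), for small $\varepsilon$,
$$(L_0+\varepsilon L_1)\Psi\ge\varepsilon^3-C\varepsilon^4(1+\sqrt Q)+\gamma\varepsilon^4Q\ge\varepsilon^3/2 .$$
Fix such an $\varepsilon$, with $\varepsilon|W|\le1/2$. By (4.3), $\Psi\le\min_j\sigma_Nx_j+C$ everywhere. Also $\Psi\ge\sigma_Nx_1-C$ on configurations of diameter at most $1$. Dynkin's formula applies because the jump rates are bounded and $\Psi$ grows polynomially. It gives the result with $v=\varepsilon^3/4$. ∎

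## 5. Channels

Fix the signs and the function $V$ from Proposition 6, and fix $2\le q\le d$. Write
$$\bar p=(p_1,\dots,p_q),\qquad p'=(p_2,\dots,p_q).$$
The *core* is the subspace $\{p'=0\}$. Let $\Theta(r)$ be the fundamental solution of $-\frac12\Delta$ in $\mathbb R^q$. It is $\pi^{-1}\log(1/r)$ if $q=2$, and a multiple of $r^{2-q}$ otherwise.

Let $R\ge40q$ be large and $\eta>0$ small. The *centres* are the points $z\in\eta(\mathbb Z+\frac12)^q$ with $|z'|\le R-3$. Define $r_z$ by
$$\eta^qV(z_1)\Theta(r_z)=1.$$
Then $r_z=o(\eta^{1+1/q})$, and $\inf_zr_z>0$ for fixed $\eta$. For $a\in[0,1]$ let
$$\Sigma_a=\{x\in\mathbb R^q:\ |x'|<R+a,\ \ |x-z|>r_z(1-\eta a)\text{ for all centres }z\}.$$
These sets increase with $a$ and contain $\{|x'|<\eta/4\}$.

A **channel** is a domain $\{p:\bar p\in\Sigma_{a(p)}\}$, where $a:\mathbb R^d\to[0,1]$ is smooth, with first and second derivatives bounded by a constant $\omega$. Its complement consists of an outer region and one *hole* for each centre.

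Call a point *clear* if $|\bar p-z|\ge\eta^{1+1/q}$ for all centres $z$. Let $U$ be the set of points of the channel that are not clear or that satisfy $|p'|>R-\frac12$. If $a$ is constant, then on $U$ the function $\delta$ is smooth, $\delta<2$ and $\delta\Delta\delta\ge-1/20$. In general, the boundary is locally a $C^2$-small perturbation of this case. We fix $\omega=\omega(R,\eta)>0$ so small that Lemma 4 applies to $U$, with $\rho=2$, in every channel.

Finally, let $u(p)=p_1$ if $q=d$, and $u(p)=p_1+\beta p_d$ if $q<d$.

**Proposition 8.** *One can choose $R$, $\eta$, $\beta\in(0,1]$ and $b<\infty$ so that the following holds in every channel, for all $3\le N\le M$ and $L\ge0$. Start all particles in $B(p,\eta/8)$, where $p$ is in the core. With probability at least $1/b$:*

1. *within time $b(1+L)$, the system reaches a configuration in $B(\tilde p,\eta/8)$, for some core point $\tilde p$ with $u(\tilde p)=u(p)+\sigma_NL$;*
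2. *until then, the particles stay within distance $b(1+L)$ of $p$, and their $u$-values stay within $b$ of the interval between $u(p)$ and $u(\tilde p)$.*

*Proof.* **Step 1: homogenization.** Fix $R$, and put $V_R(p)=V(p_1)\mathbf 1\{|p'|\le R-3\}$. Let $\eta\to0$ along any sequence of channels. Let $B$ be a Brownian motion started from a convergent sequence of clear points, and let $\zeta$ be its hitting time of the holes. We claim that $(B,\zeta)$ converges in law, and that in the limit
$$\mathbb P(\zeta>t\mid B)=\exp\Big(-\int_0^tV_R(B_s)\,ds\Big).\tag{5.1}$$

We use a corrector as in [4]. Let $\nu$ be the uniform probability density on $B(0,\eta/2)\subset\mathbb R^q$. The function $\varphi=\Theta-\Theta*\nu$ vanishes outside that ball. Put
$$w(p)=\sum_z\eta^qV(z_1)\varphi(\bar p-z).$$
Outside the holes, $w$ is uniformly bounded and is $C^{1,1}$. It tends uniformly to $1$ on the boundaries of the holes and to $0$ at clear points. Moreover,
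$$\tfrac12\Delta w=V_\eta:=\sum_z\eta^qV(z_1)\nu(\bar p-z).$$
Hence $w(B_{t\wedge\zeta})-\int_0^{t\wedge\zeta}V_\eta(B_s)ds$ is a martingale.

For fixed $t$, the point $B_t$ is clear with probability tending to $1$. So $w(B_{t\wedge\zeta})-\mathbf 1\{\zeta\le t\}\to0$ in $L^1$. The functions $V_\eta-V_R$ are uniformly bounded, and their convolutions with any fixed heat kernel tend uniformly to zero. A second moment computation therefore gives $\int_0^t(V_\eta-V_R)(B_s)ds\to0$ in probability. This is locally uniform in $t$, since the integrals are uniformly Lipschitz.

Thus, in any subsequential limit, $B$ is a Brownian motion in the joint filtration, and $\mathbf 1\{\zeta\le t\}-\int_0^{t\wedge\zeta}V_R(B_s)ds$ is a martingale of mean zero. Then $\mathbf 1\{\zeta>t\}\exp\int_0^tV_R(B_s)ds$ is a martingale of finite variation. It is orthogonal to all martingales of $B$, so its conditional mean given $B$ is $1$. This proves (5.1).

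Now consider $N$ particles killed only by the holes. A particle's death time is independent of the other motions. So at the first jump, the survivors are clear with probability tending to $1$. By induction, for fixed $t_0$ and $k_0$, the system up to time $t_0\wedge\tau_{k_0}$ converges in law to the soft system with rate $V_R$.

By periodicity, starting points can be translated into a fixed compact set. This shifts the lattice, which does not affect the argument. So these limits give estimates that are uniform over channels and over clear starting points, or clear configurations of diameter at most $1$.

**Step 2: the soft system stays away from the wall for a long mean time.** The *depth* of $p$ is $R-3-|p'|$. Let $H$ be the first time a particle has depth at most $0$. Call a configuration *$r$-deep* if all depths are at least $r$ and the points $(p^i)'$ have diameter at most $\sqrt r$.

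Run the soft system with rate $V$ from an $r$-deep configuration up to time $C_0r^2$, where $C_0$ is a large constant. The genealogy is independent of the transverse Brownian increments. So along each ancestral line, the transverse coordinate is a Brownian motion.

Since $1/4\le V\le1$, in each unit time interval there is conditional probability at least $c$ that all particles at its end descend from one particle at its start. The expected number of ancestral lines, ending at a death or at the final time, is $O(r^2)$. By union bounds, the following hold with probability tending to $1$ as $r\to\infty$:

- at each time $t\ge\log^2r$, all particles have a common ancestor at time $t-\log^2r$;
- no line moves transversally by $r^{1/3}$ within a time $\log^2r$.

On these events the transverse diameter stays below $\sqrt{2r}$. So, transversally, all particles stay within $\sqrt{2r}$ of a single Brownian motion, the ancestral line of $X^1_{C_0r^2}$.

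If $C_0$ is large and $R\ge C_0r$, this Brownian motion reaches depth $2.1r$ before depth $0.1r$, and before time $C_0r^2$, with probability at least $0.4$. (In a half-space, without a time limit, the probability is at least $0.45$.) With probability at least $c$, it stays at depth greater than $0.1r$ up to time $r^2$.

So there is $r_0\geq1$ such that the following holds for $r_0\le r\le R/C_0$. From an $r$-deep configuration, the system becomes $2r$-deep before $H$ with probability at least $1/3$, and $\mathbb P(H\ge r^2)\ge c$. Starting from an $r_0$-deep configuration, we get
$$\mathbb P(H\ge4^jr_0^2)\ge c\,3^{-j}\qquad\text{if }R\ge C_02^jr_0 .$$
Put $T=H\wedge t_0\wedge\tau_{k_0}$. Since the jump rates are bounded, we can make $\mathbb ET$ as large as we like by choosing $R,t_0,k_0$ large. This is uniform over $r_0$-deep configurations.

**Step 3: recovery.** Call a configuration in the channel *good* if it has diameter at most $1$ and all its points are clear and have depth at least $r_0$. We claim that from any configuration the system reaches a good one, at a cost of norm at most $C_1$. Here $C_1$ *does not depend on $R$ or $\eta$*, provided that $R$ is large and $\eta\le\eta_0(R)$.

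An attempt first waits until some particle $i$ is outside $U$. By Lemma 4, the cost has bounded norm. The attempt then runs for one more unit of time, stopping early if $N$ further jumps occur. By Lemma 1, this cost also has bounded norm.

Apply Lemma 2 to the second part. Let $A$ consist of the paths that follow, to within $1/4$, a segment of length at most $r_0+4$ towards the core ending at depth at least $r_0+1$, and that avoid the holes and end at a clear point. By (5.1), $\mathbb P(A)\ge c$.

Any other particle exits the channel before time $1$ with probability at least $c$. Indeed, at time $1/2$ its unkilled path is at a clear point of depth at least $1$ with probability bounded below, and then (5.1) applies.

These lower bounds do not depend on $R$. So each attempt ends in a good configuration with conditional probability at least $c$, and its cost has a uniform conditional exponential moment. Repeating attempts until success proves the claim.

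**Step 4: cycles.** A *cycle* starts at a good configuration, runs until $T=H\wedge t_0\wedge\tau_{k_0}$, and then performs the recovery of Step 3.

By Step 2 and Proposition 6, we can choose $R,t_0,k_0$ so that the soft system satisfies
$$\mathbb E\min_i\sigma_Ne_1\cdot(X^i_T-X^1_0)\ge C_1+3 .$$
In channels, this random variable is uniformly integrable by Lemma 1. It is an a.s. continuous functional of the limit in Step 1, and before $H$ neither the wall nor the cutoff in $V_R$ is felt. So we can fix $\eta$ small enough that its mean is at least $C_1+2$, in every channel and from every good configuration.

Recovery lowers the minimum by at most $C_1$ on average. So a cycle increases $\sigma_Ne_1\cdot X^1$ by at least $2$ on average. Its cost has bounded norm. Hence, for small $\beta>0$, it increases $\sigma_Nu(X^1)$ by at least $1$ on average.

**Step 5: conclusion.** The initial configuration in the proposition is good. Let $S_n$ be the value of $\sigma_N(u(X^1)-u(p))$ at the start of cycle $n$. For some small $\theta>0$, Step 4 gives
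$$\mathbb E\big[e^{-\theta(S_{n+1}-S_n)}\mid\text{past}\big]\le e^{-\theta/2}.$$
Apply this both from time $0$ and from the first visit to $[j,j+1)$. It shows that the expected number of visits of $S$ to this interval is at most $C\min(1,e^{\theta j})$.

Stop at the first $n$ with $S_n\ge L$. The expected number of cycles, and hence the expected total cost, is at most $C(1+L)$. The probability that $\sigma_N(u-u(p))$ leaves $[-b,L+b]$ for some particle during these cycles is at most
$$C\sum_{j\le L}\min(1,e^{\theta j})\big(e^{-c(L+b-j)}+e^{-c(b+j)_+}\big).$$
This tends to $0$ as $b\to\infty$, uniformly in $L$.

So, for large $b$, with probability at least $1/2$ we arrive at a good configuration within bounded distance of a suitable $\tilde p$, while respecting the required bounds. Steer into $B(\tilde p,\eta/8)$ inside $\Sigma_0\times\mathbb R^{d-q}$, and enlarge $b$. ∎

## 6. Proof of Theorem A

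Apply Proposition 8 with $q=2$ and all $\sigma_N=-1$. Use the linear coordinates $(x,w,u)$, where $x=(p_1,p_2)$ and $w=(p_3,\dots,p_{d-1})$. There is no $w$ if $d=3$.

### 6.1 The canyon

Fix $\lambda\in(0,1/10)$ with $\lambda(R+1)<\eta/8$. Let $h(x)=\inf\{a:x\in\Sigma_a\}$, with $h=1$ outside $\Sigma_1$. Thus $h$ is the truncation to $[0,1]$ of $|x_2|-R$ near the walls, and of $(1-|x-z|/r_z)/\eta$ near a centre $z$.

Let $\ell$ be a large parameter. Take the continuous function that is $0$ on $(-\infty,\frac13]$, is $(1-\lambda)\ell$ on $[\frac23,\infty)$, and is affine in between. Round the two corners of its graph within distance $1/10$. This gives a smooth nondecreasing function $\phi$ whose graph has curvature bounded independently of $\ell$. Define
$$g(x)=\sum_{k\in\mathbb Z}\lambda^k\phi\big(h(\lambda^{-k}x)\big),\qquad\Omega=\{u>g(x)\}.$$

The $k$th term vanishes for $|x_2|\le\lambda^k\eta/4$ and is constant for $|x_2|\ge\lambda^k(R+1)$. So the gradients of different terms have disjoint supports. Hence $g$ is Lipschitz, is smooth off $\{x_2=0\}$, and satisfies
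$$|\nabla^jg|\le C_{j,\ell}|x_2|^{1-j}\qquad(j\ge0).\tag{6.1}$$
Therefore $\Omega=\{p_d>(g(p_1,p_2)-p_1)/\beta\}$ is a Lipschitz epigraph. Also $\lambda\Omega=\Omega$.

Put $s(p)=u(p)/\ell$. The next three properties hold for all large $\ell$, *with constants independent of $\ell$*.

**(G1)** *On $\{\lambda\ell+1<u<\ell-1\}$, the domain $\Omega$ coincides with a channel.*

We have $g\le\lambda\ell$ on $\lambda\Sigma_1$, $g=\lambda\ell+\phi\circ h$ on $\Sigma_1\setminus\lambda\Sigma_1$, and $g\ge\ell$ elsewhere. So for $\lambda\ell<u\le\ell$ the cross-section $\{x:g(x)<u\}$ is $\Sigma_{a(u)}$, where $a(u)=\min\phi^{-1}(u-\lambda\ell)$. On the stated range, $a$ is affine, has slope $O(1/\ell)$ and takes values in $[\frac13,\frac23]$. It therefore extends to a function admissible for a channel.

**(G2)** *The domain $\Omega$ is $\Lambda$-regular at every $p$ on scale $s(p)$.*

By scaling, assume $\lambda\ell<u(p)\le\ell$. Then $\delta(p)\le R+1$. In the coordinates $(x,w,u)$, the nearby boundary consists of horizontal terraces joined by cliffs. Each cliff is the graph of $\phi$, rescaled along its two axes, and then either extended along a line or revolved around a centre. The scale factors are bounded above and below. The radii of revolution and the horizontal distances between cliffs are bounded below. None of these bounds involves $\ell$. So there are interior and exterior tangent balls of a fixed radius, and (G2) follows.

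**(G3)** *For each $C$ there is $C'$ such that, for large $\ell$, any two points of $B(p,Cs(p))\cap\{\delta\ge s(p)/C\}$ are joined by a curve of length at most $C's(p)$ on which $\delta\ge s(p)/C'$.*

Scale as before, and take such a point $(x,w,u)$. For a small constant $c$, the cross-section at height $u-c$ contains the disc $B(x,c)$. This cross-section is a rescaled $\Sigma_a$, that is, a strip with well-separated discs removed. So $x$ is joined in it to $\{x_2=0\}$ by a path of bounded length that keeps a fixed distance from its boundary. Cross-sections increase with $u$, so the same path at height $u$ keeps a fixed distance from $\partial\Omega$. Finally, join the two paths within the core, where $\delta$ is bounded below.

### 6.2 Extinction in the canyon

Let $m=\max_iu(X^i)$, with initial value $m_0$. The process $m$ has no upward jumps.

**Claim.** *There are $\kappa,C>0$, independent of large $\ell$, such that from every configuration the following has probability at least $\kappa$. The system reaches $\{m\le m_0/2\}$ within time $Cm_0^2$, and until then $m\le(1+C/\ell)m_0$ and $\Gamma\le Cm_0$.*

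*Proof.* By (G2) and Lemma 5, we can first bring all particles within $Cs(p^i)$ of some initial point $p^i$, with $\delta\ge cs(p^i)$. Meanwhile $m\le(1+C/\ell)m_0$. By scaling, assume $\lambda\ell<u(p^i)\le\ell$. Now perform four moves.

1. Using (G3), steer into a ball of radius $\eta/8$ around a core point that is within bounded distance of $p^i$ and has $\lambda\ell+b+2\le u\le\ell-b-2$.
2. Using (G1) and Proposition 8, travel to $u=\lambda\ell+b+2$.
3. Steer into a ball of radius $\lambda\eta/8$ around a nearby core point with $u=\lambda(\ell-b-2)$.
4. Using the rescaled Proposition 8, travel to $u=\lambda(\lambda\ell+b+2)$.

Each move has probability bounded below independently of $\ell$. Throughout, $m\le u(p^i)+C$, and the total cost is $O(\ell)$. At the end $m\le\lambda\ell/2$. Since $m_0\ge u(p^i)>\lambda\ell$, the claim follows. ∎

Fix $\ell$ so large that $2C/\ell\le\kappa/4$. Define a step by running the system until
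$$m\le m_0/2,\quad\text{or}\quad m=(1+2C/\ell)m_0,\quad\text{or}\quad\Gamma=2Cm_0,\quad\text{or}\quad t=2Cm_0^2 .$$
Iterate, and let $m_n$ be the value of $m$ after $n$ steps. Put $m_n=0$ once extinction has occurred. The claim gives
$$\mathbb E[m_{n+1}\mid\text{past}]\le(1-\kappa/4)m_n,$$
so $\mathbb E\sum m_n\le4m_0/\kappa$.

The steps last at most $2C(\sum m_n)^2$ in total, and their total box growth is at most $2C\sum m_n$. They exhaust $[0,\tau_\infty)$, because $m_n\to0$, whereas $m$ is bounded away from zero on compact subintervals of $[0,\tau_\infty)$. By Markov's inequality,
$$\mathbb P\Big(\tau_\infty\le C'm_0^2,\ \sup_{t<\tau_\infty}\Gamma_t\le C'm_0\Big)\ge\frac12.\tag{6.2}$$

### 6.3 A bounded domain

Constants may now depend on $\ell$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$$\tilde g(x,w)=\chi\Big(\frac{1-x_1^2-|w|^2}{|x_2|}\Big)g(x),$$
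with $\tilde g=0$ when $x_2=0$. This function is supported in $\{|x_2|\le1-x_1^2-|w|^2\}$ and satisfies (6.1). In particular, it is Lipschitz.

Let $D_0\subset\{u>0\}$ be a smooth bounded convex domain containing $\{|(x,w)|<3,\ 0<u<1+\max\tilde g\}$. Define
$$D=D_0\cap\{u>\tilde g\},\qquad I=\{x_2=u=0,\ x_1^2+|w|^2\le1\}.$$
Then $D$ is a bounded Lipschitz domain, homeomorphic to $D_0$, and $\partial D$ is smooth off $I$. By (6.1) and the Lipschitz property, there is $\Lambda'$ such that $D$ is $\Lambda'$-regular at every $p$ on scale $\operatorname{dist}(p,I)$.

Start from any configuration. With probability bounded below, Lemma 5 brings all particles within $Cs$ of some $p^i$, with $\delta\ge cs$, where $s=\operatorname{dist}(p^i,I)$. Choose $y\in I$ within $Cs$ of $p^i$, at distance at least a constant multiple of $s$ from the relative boundary of $I$. Then $D$ and $\Omega$ coincide in $B(y,c_1s)$ for a constant $c_1>0$.

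Bounded Lipschitz domains have the corkscrew and Harnack chain properties. So, for any fixed $c_2>0$, we can steer all particles into $D\cap B(y,c_2s)$ with probability bounded below. Choose $c_2$ so small that the event in (6.2) keeps them in $B(y,c_1s)$.

Since $s\le\operatorname{diam}D$, there is $t_1<\infty$ with $\inf_{\mathbf p}\mathbb P_{\mathbf p}(\tau_\infty\le t_1)>0$. The Markov property gives the exponential tail. ∎

## 7. Proof of Theorem C

The case $N=2$ is Kwaśnicki's theorem [6], so let $N\ge3$. Take $q=d$, so that $u=p_1$. Put $\sigma_N=-1$ for $N\in\mathcal S$, and $\sigma_N=+1$ otherwise. For each $M\ge3$, let $\Sigma^{(M)}$ be the channel with $a\equiv0$ given by Proposition 8 for $\sigma_3,\dots,\sigma_M$. It is a cylinder of radius $R_M$ with disjoint closed balls removed.

### 7.1 The domain

Let $M(k)\ge3$, for $k\ge k_0$, be a nondecreasing sequence tending to infinity, to be specified below. *Slab $k$* is the set $\{2^{-k-1}<u\le2^{-k}\}$.

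Take a solid of revolution $\{u>0,\ |p'|<\varrho(u)\}$ with
$$\varrho=4^{-k}R_{M(k)}\quad\text{on }[2^{-k-1}+4^{-k},\,2^{-k}].$$
In the gaps, interpolate $\varrho$ using a fixed smooth monotone cutoff function. Close the wide end smoothly just beyond $u=2^{-k_0}$. For each $k$, remove those balls of $4^{-k}\Sigma^{(M(k))}$ whose centres satisfy
$$2^{-k-1}+2\cdot4^{-k}\le u\le2^{-k}-4^{-k}.$$
Call the resulting domain $D$. In slab $k$, except within $3\cdot4^{-k}$ of its ends, $D$ coincides with $4^{-k}\Sigma^{(M(k))}$.

Magnify slabs $k-10,\dots,k+10$ by $4^k$. They become channels of length comparable to $2^k$. Their local geometry, including the junctions, is controlled by $\Sigma^{(3)},\dots,\Sigma^{(M)}$ alone, where $M=M(k+10)$. Indeed, only finitely many junction profiles occur. The balls have radii bounded below and are uniformly separated from each other and from the wall.

Consequently there are increasing constants $C_M\ge R_M$, independent of the sequence $M(\cdot)$, with the following property.

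**(H)** *Let $M=M(k+10)$, $k\ge\max(C_M,k_0+10)$ and $N\le M(k-10)$. Start all particles in slabs $k-4,\dots,k+4$. With probability at least $1/C_M$, within time $C_M8^{-k}$:*

- *if $N\in\mathcal S$, then $\max_iu(X^i)$ falls to a quarter of its initial value, without first exceeding that value by more than $C_M4^{-k}$;*
- *if $N\notin\mathcal S$, then $\min_iu(X^i)$ rises to four times its initial value, without first falling below that value by more than $C_M4^{-k}$.*

To see this, apply Lemma 5 on scale $4^{-k}$, and steer to a nearby core ball inside a channel. Then alternately apply Proposition 8 and steer across the next junction, as in §6.2. Four applications of Proposition 8 suffice. Each takes time $O(16^{-k}2^k)$, and each move has probability bounded below in terms of $M$.

Now choose $k_0$ large, and let $M(k)$ grow so slowly that $C_{M(k+10)}\le k$ for all $k\ge k_0$. Then $D$ is bounded and connected, its boundary is smooth except at $0$, and
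$$D\subset\{0<u<2^{1-k_0},\ |p'|<u^{3/2}\}.\tag{7.1}$$

### 7.2 An estimate from arbitrary configurations

Fix $N\ge3$. Let $m=\max_iu(X^i)$ if $N\in\mathcal S$, and $m=\min_iu(X^i)$ otherwise. Let $m_0$ be its initial value.

Let $t_j$ be a median of the exit time of Brownian motion from $p^j$. By (7.1), $t_j\le Cu(p^j)^3$. Let $i$ maximize $t_i$, and apply Lemma 2 with $t=t_i$ and $\kappa=1/4$. For $A$, require survival until $t_i$ within $B(p^i,C\sqrt{t_i})$. For $A_j$, require exit before $t_j$ within $B(p^j,C\sqrt{t_j})$. We obtain the following.

**(H′)** *With probability at least $c(N,d)$, at time $t_i$ all particles lie in $B(p^i,Cu(p^i)^{3/2})$. Until then they stay in $\bigcup_jB(p^j,Cu(p^j)^{3/2})$. Here $C=C(d)$.*

Since $k_0$ is large, we may assume $Cu^{1/2}\le1/10$ on $D$. In particular, $u\pm Cu^{3/2}$ are increasing functions of $u$ there.

If $u(p^i)\notin[m_0/4,4m_0]$, then (H′) has already halved $m$ when $N\in\mathcal S$, or doubled it when $N\notin\mathcal S$. Otherwise, if $m_0$ is small, apply (H) with $k$ the index of the slab containing $m_0$. Here $C_M\le k\asymp\log(1/m_0)$. So there is $m_*=m_*(N)>0$ such that, for $m_0\le m_*$, the following has probability at least $m_0^{1/4}$:

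- if $N\in\mathcal S$, the system reaches $\{m\le m_0/2\}$ within time $m_0^2$, with $m\le m_0+Cm_0^{3/2}$ until then;
- if $N\notin\mathcal S$, it reaches $\{m\ge2m_0\}$ within time $1$, with $m\ge m_0-Cm_0^{3/2}$ until then.

We decrease $m_*$ below as needed.

For each $\epsilon>0$, the domain is $\Lambda_\epsilon$-regular on scale $1$ at all points with $u\ge\epsilon$. So Lemma 5 also gives the following.

**(H″)** *If all particles start in $\{u\ge\epsilon\}$, then with probability at least $c_\epsilon$ they reach a fixed compact subset of $D$ within bounded time.*

### 7.3 The case $N\in\mathcal S$

Run a step until $m\le m_0/2$, or $m=m_0+2Cm_0^{3/2}$, or time $m_0^2$ has elapsed. Iterate while $m\le m_*$. Let $T_n$ be the time after $n$ steps, and let $m_n$ be the value of $m$ then. After extinction, put $T_n=\tau_\infty$ and $m_n=0$. By §7.2, when $m_n\le m_*$,
$$\mathbb E[m_{n+1}+T_{n+1}\mid\text{past}]\le m_n+T_n-\tfrac14m_n^{5/4}.$$
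So the stopped sequence $m_n+T_n$ is a nonnegative supermartingale, and the sum of $m_n^{5/4}$ over the steps performed is a.s. finite.

If $m_0\le m_*/2$, then with probability at least $1/2$ this supermartingale never exceeds $m_*$. On that event $m_n\to0$, and so $\tau_\infty\le m_*$.

From an arbitrary configuration, apply (H′). Afterwards either $m\le m_*/2$, or all particles lie in $\{u\ge m_*/4\}$. In the second case, (H″) and steering bring them into $\{u<m_*/2\}$ in bounded time, with probability bounded below. Hence $\inf_{\mathbf p}\mathbb P_{\mathbf p}(\tau_\infty\le t)>0$ for some $t$, and $N$ particles die out.

### 7.4 The case $N\notin\mathcal S$

By (H″) and Lemma 3, the function $f$ is bounded away from zero on each set $\{m\ge\epsilon\}$. So extinction cannot occur while $m$ stays bounded away from zero.

Run a step until $m\ge2m_0$, or $m=m_0-2Cm_0^{3/2}$, or time $1$ has elapsed. Now $m$ has no downward jumps, so each step ends before $\tau_\infty$. By §7.2, when $m_n\le m_*$,
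$$\mathbb E\Big[\frac1{m_{n+1}}\,\Big|\,\text{past}\Big]\le\frac{1-\frac12m_n^{1/4}+4Cm_n^{1/2}}{m_n}\le\frac1{m_n}-1 .$$
So from every configuration the system a.s. reaches $\{m>m_*\}$ after finitely many steps. Hence $\inf f>0$, and $N$ particles survive by Lemma 3. ∎

## References

1. M. Bieniek, K. Burdzy, S. Finch, *Non-extinction of a Fleming–Viot particle model*, Probab. Theory Related Fields 153 (2012), 293–332.
2. M. Bieniek, K. Burdzy, S. Pal, *Extinction of Fleming–Viot-type particle systems with strong drift*, Electron. J. Probab. 17 (2012), no. 11.
3. K. Burdzy, R. Hołyst, P. March, *A Fleming–Viot particle representation of the Dirichlet Laplacian*, Comm. Math. Phys. 214 (2000), 679–703.
4. D. Cioranescu, F. Murat, *A strange term coming from nowhere*, in Topics in the Mathematical Modelling of Composite Materials, Birkhäuser, 1997.
5. I. Grigorescu, M. Kang, *Immortal particle for a catalytic branching process*, Probab. Theory Related Fields 153 (2012), 333–361.
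6. M. Kwaśnicki, *Fleming–Viot couples live forever*, Probab. Theory Related Fields (2024); arXiv:2307.04143.
7. Y. Lin, T. Lu, *Branching explosion of Brownian Fleming–Viot systems*, arXiv:2610.18802 (2026).
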